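\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fq}{\mathfrak q}
\newcommand{\tA}{\widetilde A}
\newcommand{\tr}{\widetilde\rho}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\codim}{\operatorname{codim}}

\title[Flat $G$-bundles, symplectic varieties, and modular forms]
{Flat $G$-bundles on Abelian surfaces, irreducible symplectic varieties,
and modular forms.}
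\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M_G(A)$ be the moduli space of flat $G$-bundles on an Abelian surface,
for a compact, simple, simply connected group $G$. Bryan, Donagi and Leung
proved that it has a hyperk\"ahler resolution only for $SU(n)$ and $Sp(n)$.
We show that for every $G$, a terminal model of its identity component is an
irreducible symplectic variety with simply connected smooth locus. We
compute the Beauville--Bogomolov form from the root system. We also prove a
converse: up to an explicit twist and a finite quotient, these are the only
irreducible symplectic varieties obtained from symplectic quotients $T/H$ of
Abelian varieties with $b_2(T/H)\geq5$.

Bryan, Donagi and Leung conjectured that the stringy Euler characteristics
and signatures of $M_{Spin(N)}(A)$ have generating series expressible in
quasi-modular forms. We compute all stringy Hodge numbers of all components
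of these spaces, and prove the conjecture.
\end{abstract}

\maketitle

\section{Results and the motivating examples.}

Both of Beauville's series of compact hyperk\"ahler manifolds \cite{Be} come
from Lie groups. In \cite{BDL}, Bryan, Donagi and Leung obtained them by
resolving the moduli spaces of flat $SU(n)$ and $Sp(n)$ bundles on an Abelian
surface, and proved that no other simple, simply connected group gives a
resolvable moduli space. This paper determines what the other groups do
give. The results are collected in the following theorem; the terms are
defined in the sections referred to.

\begin{thm}\label{thm:summary}
Let $G$ be a compact, simple, simply connected Lie group, and let $M^0_G(A)$
be the component of the trivial bundle in $M_G(A)$.
\begin{enumerate}
\item Every terminal model $K_G$ of $M_G^0(A)$ is an irreducible symplectic
variety with simply connected smooth locus (Theorem~\ref{thm:class}). For
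$G\not\cong Sp(n)$, its Beauville--Bogomolov form and Fujiki constant are
given by Table~\ref{tab:lattice} (Theorem~\ref{thm:lattice}).
\item Conversely, let $T/H$ be a finite symplectic quotient of an Abelian
variety, with $b_2(T/H)\geq5$ and with an irreducible symplectic terminal
model. Then $T/H$ is a finite quotient of a space $M^0_G(A)$, twisted by a
subgroup of $A[2]$ or $A[3]$ if $G$ is not simply laced
(Theorem~\ref{thm:class}).
\item The stringy Hodge polynomials of the components of $M_{Spin(N)}(A)$,
for all $N$, are given by four explicit sums of infinite products
(Theorem~\ref{thm:hodge}). For the Euler characteristic and the signature
these are sums of eta quotients. In particular, the modularity conjecture of
\cite[\S4.6]{BDL} holds (Theorem~\ref{thm:modular}).
\end{enumerate}
\end{thm}

\subsection{Notation}
We write $\Phi$ for the root system of $G$, $r$ for its rank, $W$ for the
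Weyl group, $\Lambda$ for the coroot lattice, and $\ft=\Lambda\otimes\R$.
Put $\Pi=\pi_1(A)\cong\Z^4$, so that $M_G(A)=\Hom(\Pi,G)/G$. To lighten the
notation we also write $A$ for the dual surface $\Hom(\Pi,U(1))$; no
isomorphism between the two is used. Then \cite[\S2]{BDL}
\[
M_G^0(A)=(A\otimes\Lambda)/W .
\]
All components of $M_G(A)$ are regarded as normal varieties.

\subsection{Questions.}
The non-existence theorem of \cite{BDL} leaves three questions.

\begin{question}\label{q1}
What replaces the hyperk\"ahler resolution for the remaining groups, and how
does it reflect the root system?
\end{question}
\begin{question}\label{q2}
Are there Kummer constructions of the same kind that do not come from root
systems?
\end{question}
\begin{question}\label{q3}
Do the stringy Hodge numbers of the series $Spin(2n+1)$ and $Spin(2n)$ have
the modular properties known for $SU(n)$ and $Sp(n)$?
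\end{question}

\subsection{The case of $Spin(7)$}
The groups $Spin(7)$ and $SU(4)$ have the same coroot lattice, and
$W_{Spin(7)}=S_4\times\{\pm1\}$. Hence $K_{Spin(7)}$ is birational to the
quotient of a generalized Kummer sixfold by an involution. It has two
exceptional divisors over $M^0_{Spin(7)}(A)$, one for each root length. The
second cohomology of its smooth locus is
\[
H^2(A,\Z)\oplus\langle-8\rangle\oplus\langle-1\rangle .
\]
The full moduli space has $30$ further components, all of them points. The
stringy Euler characteristic of the identity component is $920$. This is the
coefficient of $q^3$ in
\[
\frac q{16}\left(\frac1{\eta(\tau)^{24}}
+\frac{45}{\eta(\tau)^8\eta(2\tau)^8}+\frac{210}{\eta(2\tau)^{12}}\right),
\qquad q=e^{2\pi i\tau},
\]
and we will see that the coefficient of $q^n$ gives the answer for
$M^0_{Spin(2n+1)}(A)$.

\subsection{The general case}
Questions~\ref{q1} and~\ref{q2} are treated in Section~\ref{sec:sympl}.
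The quotients $(A\otimes\Lambda)/W$ were considered as singular symplectic
varieties by Alexeev \cite{Al}, and some of the $K_G$ are known under other
names. The variety $K_{G_2}$ is an orbifold of Fujiki \cite{Fu}, whose
lattice was computed by Kapfer and Menet \cite{KM}. The varieties
$K_{Spin(2n+1)}$ are, up to birational equivalence, among the Fujiki
varieties of Menet \cite{Me}. We do not know of an earlier study of the
terminal models in types $D_n$ ($n\geq4$), $E_6$, $E_7$, $E_8$ and $F_4$.
The way we compute fundamental groups is standard for terminal models of
quotients; see \cite{Me,BGMM}. The classification adapts the usual argument
for extended affine root systems \cite{Sa,AABGP}.

These results fall short of the original hope behind \cite{BDL}, a new
\emph{smooth} compact hyperk\"ahler manifold. Outside types $A$ and $C$ the
variety $K_G$ is singular by \cite{BDL}, and it cannot be smoothed, by a
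theorem of Namikawa \cite{Na}. We also do not treat quotients with
$b_2(T/H)=3$ or $4$.

\subsection{Stringy Hodge numbers}
Question~\ref{q3} is treated in Section~\ref{sec:stringy}. The $SU(n)$ case
is due to G\"ottsche \cite{Go1,Go2} and the $Sp(n)$ case to \cite{BDL}. The
latter is an instance of the wreath product formula of Wang and Zhou
\cite{WZ}; compare \cite{DMVV}. Thaddeus \cite{Th} and Florentino,
Gonz\'alez-Prieto and Zamora \cite{FGZ} treat identity components for a
general group by a sum over conjugacy classes of $W$.

Spin groups present two difficulties. Their moduli spaces are disconnected,
and the identity component is not a symmetric product. Our main observation
(Theorem~\ref{thm:components}) is that every component is a quotient by a
normal subgroup of the single wreath product $(\Z/2)^5\wr S_k$. This allows
us to run the wreath product computation twisted by a pair of characters.
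The sum over characters then produces weight enumerators of Reed--Muller
codes.

\section{Flat $Spin(N)$-bundles on Abelian surfaces.}\label{sec:spin}

In this section we describe every component of $M_{Spin(N)}(A)$ as an
orbifold. The method of enumerating components goes back to Witten \cite{Wi};
see also \cite{KS,BFM}. We give the details because we need the precise
orbifold structure.

\subsection{The components}
Let $P=\Hom(\Pi,\pm1)=A[2]$, a four dimensional vector space over $\F_2$.
An orthogonal representation $\rho$ of $\Pi$ is a sum of characters $p\in P$
and of planes on which $\Pi$ acts by rotations. Such a plane is determined by
a point $x\in A$ up to sign, and it equals $p\oplus p$ when $x=p\in P$.

Call the set $S\subset P$ of characters of odd multiplicity the \emph{type}
of $\rho$. The isomorphism classes of $N$ dimensional representations of type
$S$ are then parameterized by
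\[
\Sym^k(A/\pm1),\qquad N=|S|+2k .
\]
Let $R$ be the space of the $32$ affine functions $P\to\F_2$, and let
$R_S\subset R$ consist of those vanishing on $S$.

\begin{lemma}\label{lem:types}
The representation $\rho$ lifts to $Spin(N)$ if and only if its type appears
in Table~\ref{tab:types}.
\end{lemma}

\begin{table}[ht]
\begin{tabular}{||l|c|c|c||}
\hline
$S$ & $|S|$ & number of such $S$ & $|R_S|$\\ \hline\hline
$\emptyset$ & 0 & 1 & 32\\ \hline
an affine hyperplane & 8 & 30 & 2\\ \hline
$P$ & 16 & 1 & 1\\ \hline\hline
$\{0\}$ & 1 & 1 & 16\\ \hline
a hyperplane through $0$, with $0$ removed & 7 & 15 & 2\\ \hline
a hyperplane missing $0$, with $0$ added & 9 & 15 & 1\\ \hline
$P\setminus\{0\}$ & 15 & 1 & 1\\ \hline
\end{tabular}
\vspace{.1in}
\caption{Types of flat spin bundles.}\label{tab:types}
\end{table}

\textsc{Proof:} Let $e_p$, $p\in S$, be unit vectors in the unpaired lines.
For $\gamma\in\Pi$ put $I(\gamma)=\{p\in S:p(\gamma)=-1\}$. Then
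$\rho(\gamma)\in SO(N)$ if and only if $|I(\gamma)|$ is even. In that case a
lift of $\rho(\gamma)$ is the Clifford product $\prod_{p\in I(\gamma)}e_p$
times a lift of a rotation of the $k$ planes. The lifts of $\rho(\gamma)$ and
$\rho(\gamma')$ commute if and only if $|I(\gamma)\cap I(\gamma')|$ is even.

Since $\Pi$ is free Abelian, it follows that $\rho$ lifts exactly when
$\sum_{p\in S}f(p)=0$ for every polynomial function $f:P\to\F_2$ of degree at
most $2$ with $f(0)=0$. Add or remove $0$ to make $|S|$ even. The condition
now says that the indicator function of $S$ is orthogonal to the $11$
dimensional space of all functions of degree at most $2$. This orthogonal
complement contains $R$, because a function of degree at most $3$ sums to
zero over $P$. It equals $R$ by dimension. The supports of affine functions
are the first three rows of the table, and the lemma follows. \qed

\subsection{Reduction to a finite quotient}
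Let $\tA=\Hom(\Pi,\R/2\Z)$. It is an Abelian surface, covering $A$ by
$v\mapsto e^{2\pi iv}$. Write $p\in P$ as $(-1)^\lambda$ with
$\lambda\in\Hom(\Pi,\Z/2\Z)\subset\tA$, and define automorphisms of $\tA$ by
\[
t_p(v)=v+\lambda,\qquad r_p(v)=\lambda-v .
\]
These $32$ maps form a group $\Theta\cong(\Z/2)^5$ of symplectic
automorphisms, and $\tA/\Theta=A/\pm1$. The fixed points of $r_p$ are the
sixteen points over $p$. Let
\[
\nu:\Theta\wr S_k\to\Theta,\qquad
\nu(\theta_1,\dots,\theta_k;\sigma)=\theta_1\cdots\theta_k ,
\]
and put
\[
\Theta_S=\langle r_p:p\in S\rangle,\qquad H_{S,k}=\nu^{-1}(\Theta_S).
\]
We identify $u\in R$ with the character of $\Theta$ sending $r_p$ to
$(-1)^{u(p)}$. All characters arise this way, and $R_S$ is the character
group of $\Theta/\Theta_S$.

\begin{thm}\label{thm:components}
Let $S$ be as in Table~\ref{tab:types} and let $N=|S|+2k\geq1$. The locus
$M_{S,k}\subset M_{Spin(N)}(A)$ of bundles of type $S$ is open and closed. If
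$k\geq1$ then
\[
M_{S,k}\cong\tA^k/H_{S,k} ,
\]
and if $k=0$ then $M_{S,k}$ consists of $|R_S|$ points.
\end{thm}

\textsc{Proof:} We let $\Theta$ act on $M_{Spin(N)}(A)$. The element $t_p$
multiplies a homomorphism $\tr:\Pi\to Spin(N)$ by the central character $p$.
The element $r_p$ does the same and also conjugates by an odd element of
$Pin(N)$. The orbits are the fibers of the map to $M_{O(N)}(A)$.

We claim that the stabilizer of $[\tr]$ is generated by the $r_p$ for which
$p$ occurs in the underlying representation $\rho$. Let $g$ lie in the
centralizer of $\rho$ in $O(N)$. Conjugation by a lift of $g$ multiplies
$\tr$ by some $p\in P$. Send $g$ to $t_p$ if $\det g=1$ and to $r_p$
otherwise. This is a continuous homomorphism from the centralizer onto the
stabilizer. The centralizer is a product of unitary groups and of one
orthogonal group for each $p$ occurring in $\rho$. Its component group is
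therefore generated by reflections in unit vectors $e$ with
$\rho(\gamma)e=p(\gamma)e$. In the Clifford algebra this equation reads
$e\,\tr(\gamma)e^{-1}=p(\gamma)\tr(\gamma)$. So the reflection maps to $r_p$,
which proves the claim.

For $k=0$ the locus $M_{S,0}$ is thus the single orbit $\Theta/\Theta_S$.
Suppose $k\geq1$. Fix a spin lift $\tr_S$ of $\bigoplus_{p\in S}p$, and
orthonormal bases $f_i,f_i'$ of the $k$ planes. For $v\in\tA^k$ put
\[
\tr_v(\gamma)=\tr_S(\gamma)\prod_{i=1}^k
\bigl(\cos\pi v_i(\gamma)+f_if_i'\sin\pi v_i(\gamma)\bigr).
\]
Applying $t_p$ to $v_i$ multiplies $\tr_v$ by $p$. Negating $v_i$ conjugates
it by $f_i$. Permuting the $v_i$ conjugates it by an element of $Spin(2k)$.
Hence
\[
[\tr_{hv}]=\nu(h)\,[\tr_v]\qquad\text{for all }h\in\Theta\wr S_k .
\]
The image of $v\mapsto[\tr_v]$ is therefore $\Theta$-invariant. It meets
every orbit of type $S$, so it is all of $M_{S,k}$. By the claim, the map is
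constant on orbits of $H_{S,k}$.

Suppose that $[\tr_{v'}]=[\tr_v]$. The orthogonal representations agree, so
$v'=hv$ for some $h\in\Theta\wr S_k$, and $\nu(h)$ fixes $[\tr_v]$. By the
claim, $\nu(h)$ is a product of elements $r_p$, where either $p\in S$ or some
$v_i$ lies over $p$. In the second case $r_p$, acting on the $i$th factor,
fixes $v$. We can thus change $h$ by an element fixing $v$ so that
$h\in H_{S,k}$.

We obtain a continuous bijection $\tA^k/H_{S,k}\to M_{S,k}$ from a compact
space to a Hausdorff space, hence a homeomorphism. Finally, the loci of the
various types are finitely many disjoint compact sets covering the moduli
space, so each is open and closed. \qed
\medskip

The complex structure of $\tA^k/H_{S,k}$ is the normal structure for which
the finite map $M_{S,k}\to\Sym^k(A/\pm1)$ is holomorphic. For $S=\emptyset$
and $S=\{0\}$, dividing first by the translations in $H_{S,k}$ recovers
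$(A\otimes\Lambda)/W$ in types $D_k$ and $B_k$.

\begin{cor}
A positive dimensional component $M_{S,k}$, other than the identity
component, has a hyperk\"ahler resolution if and only if $|S|\geq9$ or $k=1$.
\end{cor}

\textsc{Proof:} If $|S|\geq9$ then $M_{S,k}=\Sym^k(A/\pm1)$, which is
resolved by the Hilbert scheme of the Kummer $K3$ surface. If $k=1$ then
$M_{S,k}$ is a singular Kummer surface. In the remaining case $S$ spans an
affine hyperplane and $k\geq2$. Choose $v_1,v_2$ over distinct points of $P$
outside this hyperplane, and choose the other $v_i$ generically. The local
model at $v$ is $(\C^4/\pm1)\times\C^{2k-4}$. It is singular, terminal and
$\Q$-factorial, so it has no crepant resolution. \qed

\section{Irreducible symplectic varieties and terminal models.}
\label{sec:sympl}

We first recall the singular analogue of an irreducible hyperk\"ahler
manifold. We then classify the Kummer constructions of
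Theorem~\ref{thm:summary}(2), and compute the lattice of $K_G$.

\subsection{Irreducible symplectic varieties}
A \emph{reflexive form} on a normal variety $K$ is a holomorphic form on its
smooth locus $K^\reg$. A finite cover is \emph{quasi-\'etale} if it is
\'etale in codimension one.

\begin{defn}[\cite{GKP}]
A projective variety $K$ with canonical singularities is \emph{irreducible
symplectic} if $K^\reg$ carries a holomorphic symplectic form whose pullback
generates the algebra of reflexive forms on every quasi-\'etale cover of $K$.
\end{defn}

Such a variety, of dimension $2r$, has a Beauville--Bogomolov form $\fq$ on
$H^2(K,\R)$. It is positive on ample classes and satisfies the Fujiki
relation \cite[Theorem~2]{Sc}
\begin{equation}\label{eq:fujiki}
\int_K z^{2r}=c\,\frac{(2r)!}{2^r\,r!}\,\fq(z)^r
\end{equation}
with a constant $c>0$, which depends on the scaling of $\fq$.

\subsection{Terminal models}
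A \emph{terminal model} of a variety $M$ with canonical singularities is a
projective, birational, crepant morphism $K\to M$ with $K$ terminal and
$\Q$-factorial. It exists by \cite[Corollary~1.4.3]{BCHM}. Its exceptional
divisors are exactly the exceptional divisors of discrepancy zero over $M$.

For $M=\C^n/H$ with $H\subset SL(n,\C)$ finite, these divisors correspond to
the conjugacy classes of elements of age one. The divisor attached to $g$
lies over the image of the fixed space of $g$ \cite{IR}. For a symplectic
element the age is half the codimension of the fixed space
\cite[\S4.3]{BDL}.

Let $\ft$ be any Euclidean space and let $V=\C^2\otimes_\R\ft$, with its
natural symplectic form. Let $\Gamma$ be a discrete cocompact group of affine
maps of $V$ with linear parts in $O(\ft)$, and assume that $M=V/\Gamma$ is
projective. We call $s\in\Gamma$ a \emph{reflection} if its fixed set has
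complex codimension two. Its linear part is then an ordinary reflection of
$\ft$. Let $\Gamma_0$ be the subgroup generated by the reflections.

Let $M^\circ\subset M$ be the image of the points whose stabilizer is trivial
or generated by one reflection. Its complement has codimension at least four,
and its singularities are modeled on $\C^2/\pm1$ times a smooth factor.
Blowing up the singular locus gives a symplectic resolution $Y\to M^\circ$,
with smooth exceptional divisor $E$.

\begin{lemma}\label{lem:terminal}
Let $K$ be a terminal model of $M$. Then:
\begin{enumerate}
\item $K^\reg$ and $Y$ are isomorphic outside closed subsets of codimension
at least two, so they have the same $\pi_1$ and the same $H^2(\,\cdot\,,\Z)$;
\item $\pi_1(K^\reg)\cong\Gamma/\Gamma_0$;
\item the reflexive forms on $K$ are the constant $\Gamma$-invariant
holomorphic forms on $V$.
\end{enumerate}
\end{lemma}

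\textsc{Proof:} By the facts above, an exceptional divisor of discrepancy
zero dominates the image of the fixed set of a reflection. Over each such
image there is exactly one, the corresponding component of $E$. So $K$ and
$Y$ have the same prime divisors, which gives (1).

The locus $V^{\rm free}$ on which $\Gamma$ acts freely is the complement of a
locally finite union of subspaces of real codimension at least four. It is
simply connected, so $Y\setminus E=V^{\rm free}/\Gamma$ has fundamental group
$\Gamma$. Restoring $E$ kills the normal subgroup generated by its meridians.
In the local model a meridian lifts to a path from $z$ to $-z$ in $\C^2$.
Thus the meridians are the reflections, which gives (2).

A form on $Y$ pulls back to an invariant form on $V^{\rm free}$. It extends
to $V$ by Hartogs' theorem, and it is constant because $\Gamma$ contains a
lattice. Conversely, invariant forms extend to any resolution of a quotient
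singularity. This gives (3). \qed

\subsection{The classification}
Let $\Phi$ be a reduced irreducible root system, and let $m\in\{1,2,3\}$ be
the ratio of the squared lengths of its long and short roots.

\begin{defn}\label{defn:twist}
Let $A=\C^2/L$ be an Abelian surface and let $D=L'/L$ be a subgroup of
$A[m]$. Put $L_\alpha=L$ for long roots and $L_\alpha=L'$ for short roots.
Define
\[
M(\Phi,A,D)=(\C^2\otimes\ft)\Big/
\Bigl(\sum_{\alpha\in\Phi}L_\alpha\otimes\alpha^\vee\Bigr)\rtimes W .
\]
\end{defn}

Thus $M(\Phi,A,0)=M_G^0(A)$, and $D=0$ is forced if $\Phi$ is simply laced.

\begin{thm}\label{thm:class}
Every terminal model of $M(\Phi,A,D)$ is an irreducible symplectic variety
with simply connected smooth locus.

Conversely, let a finite group $H$ act on an Abelian variety $T$ and preserve
a symplectic form. The action need not fix the origin. Suppose that
$b_2(T/H)\geq5$ and that a terminal model $K$ of $T/H$ is irreducible
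symplectic. Then $\pi_1(K^\reg)$ is finite, and
\[
T/H\cong M(\Phi,A,D)/\pi_1(K^\reg)
\]
for some $\Phi$, $A$ and $D$.
\end{thm}

\textsc{Proof:} The group in Definition~\ref{defn:twist} is generated by the
maps
\[
s_{\alpha,\lambda}(z)=z-(\alpha(z)-\lambda)\otimes\alpha^\vee,
\qquad\lambda\in L_\alpha .
\]
These are reflections, so the smooth locus of a terminal model is simply
connected by Lemma~\ref{lem:terminal}. In particular there are no non-trivial
quasi-\'etale covers. By a theorem of Steinberg
\cite[Ch.~V, \S2, Exercise~3]{Bo}, the exterior powers $\bigwedge^i\ft$,
$0\leq i\leq r$, are absolutely irreducible and pairwise non-isomorphic. So
the space of reflexive forms,
\[
\bigoplus_{i,j}\bigl(\textstyle\bigwedge^i\ft^*\otimes
\bigwedge^j\ft^*\bigr)^W\otimes\C ,
\]
has dimension $r+1$ and is spanned by the powers of the symplectic form. This
form is non-degenerate on $Y$, hence on the whole smooth locus. This proves
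the first assertion.

For the converse write $T/H=V/\Gamma$, where $V$ is the universal cover of
$T$ and $\Gamma$ acts faithfully. Let $W'$ be the group of linear parts.

\emph{Step 1: $V=\C^2\otimes\ft$.} Invariant holomorphic $2$-forms on $T$
give reflexive forms on $K$, so there is only one up to scale. Decomposing
$V$ into irreducible representations of $W'$ leaves three possibilities:
\begin{itemize}
\item $V$ is irreducible;
\item $V=V_1\oplus V_1^*$, with $V_1$ irreducible and not self-dual;
\item $V=\C^2\otimes\ft$, with $\ft$ real and absolutely irreducible.
\end{itemize}
The number $b_2(T/H)=2+\dim\End_{W'}(V)$ is $3$, $4$ and $6$ respectively.
So we are in the last case, and Lemma~\ref{lem:terminal} applies.

\emph{Step 2: $\Gamma_0$ has finite index and its linear part is an
irreducible Weyl group.} If $\Gamma$ had no reflections, then $K=T/H$ would
have a torus as a quasi-\'etale cover, which is excluded. So there are
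reflections, and their $(-1)$-eigenspaces span $V$ because $\ft$ is
irreducible. Let $s$ be the linear part of a reflection and $n$ a translation
in $\Gamma$. Their commutator, the translation by $(1-s)n$, lies in
$\Gamma_0$. Thus $\Gamma_0$ contains a lattice in each of these eigenspaces,
and so it has finite index.

Let $W$ be the linear part of $\Gamma_0$. The $W$-invariant constant
$2$-forms give reflexive forms on the quasi-\'etale cover of $K$ defined by
$\Gamma_0$. So $W$ preserves only one symmetric form on $\ft$ up to scale,
and it is an irreducible reflection group. Its character on $\ft$ is
rational, since four times this character is the character of a lattice.
Hence products of two reflections have order $1,2,3,4$ or $6$, and $W$ is the
Weyl group of a root system $\Phi$.

\emph{Step 3: identification of $\Gamma_0$.} Each conjugacy class $C$ of
reflections in $W$ determines a character $\varepsilon_C$, equal to $-1$ on
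$C$ and to $1$ on the other reflections. A generating set of reflections must
therefore meet every class. It follows that every reflection of $W$ is the
linear part of a reflection of $\Gamma_0$. Choose such lifts of the simple
reflections. Their fixed sets $\{\alpha_i(z)=\lambda_i\}$ have a common
point, which we take as the origin. Then $W\subset\Gamma_0$.

Put $L_\alpha=\{\lambda\in\C^2:\lambda\otimes\alpha^\vee\in\Gamma_0\}$. By
Step 2 this is a lattice, and it depends only on the length of $\alpha$. The
reflections of $\Gamma_0$ are the $s_{\alpha,\lambda}$ with
$\lambda\in L_\alpha$. Since they generate,
\[
\Gamma_0=\Bigl(\sum_\alpha L_\alpha\otimes\alpha^\vee\Bigr)\rtimes W .
\]
Applying $1-s_\beta$ to $\lambda\otimes\alpha^\vee$ shows that
$\beta(\alpha^\vee)L_\alpha\subset L_\beta$. If $\alpha$ is long, $\beta$ is
short, and they are not orthogonal, this gives
$mL_\beta\subset L_\alpha\subset L_\beta$. For $\alpha$ long, the torus
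$A=\C^2/L_\alpha$ is isogenous to a subtorus of $T$, so it is an Abelian
surface. Hence $V/\Gamma_0=M(\Phi,A,D)$ for a subgroup $D\subset A[m]$. The
theorem now follows from Lemma~\ref{lem:terminal}(2). \qed

\subsection{The Beauville--Bogomolov form}
We return to $M=M_G^0(A)=T/W$, where $T=A\otimes\Lambda$ and $A=\C^2/L$. We
assume that $G$ is not isomorphic to any $Sp(n)$; for $Sp(n)$ the Hilbert
scheme of a $K3$ surface is a terminal model. In particular $r\geq2$.

Let $B$ be the invariant form on $\Lambda$ for which the short coroots have
square $2$, and let $d=\det B$. We write $(\ ,\ )$ for the dual form, so long
roots have square $2$. Our assumption has two consequences, both visible on
the Dynkin diagram: $B$ takes the value $1$, and every root is a surjection
$\Lambda\to\Z$.

A class $\xi\in H^2(A,\Z)$ is an alternating form on $L$. So $\xi\otimes B$
is a class in $H^2(T,\Z)^W$ and defines a rational class on $M$. Let
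$\mu(\xi)$ be its pullback to $K_G$. For each conjugacy class $C$ of
reflections in $W$, choose a corresponding root $\beta_C$.

\begin{thm}\label{thm:lattice}
The morphism $K_G\to M_G^0(A)$ has one exceptional divisor $E_C$ for each
class $C$. Restriction identifies $H^2(K_G,\Q)$ with $H^2(K_G^\reg,\Q)$, and
\[
H^2(K_G^\reg,\Z)=\mu\bigl(H^2(A,\Z)\bigr)\oplus\bigoplus_C\Z\delta_C,
\qquad 2\delta_C=[E_C].
\]
The sum is orthogonal for $\fq$, which can be scaled so that
\[
\fq(\mu(\xi))=\int_A\xi^2,\qquad
\fq(\delta_C)=-\frac{|C|\,(\beta_C,\beta_C)^2}{r},\qquad
c=\frac{r!\,d^2}{|W|}.
\]
\end{thm}

In the simply laced case $\fq(\delta)=-2h$, where $h$ is the Coxeter number.

\begin{table}[ht]
\begin{tabular}{||c|c|c|c|c||}
\hline
$G$ & $\dim K_G$ & $b_2$ & $\fq(\delta_C)$ & $c$\\ \hline\hline
$SU(r+1)$, $r\geq2$ & $2r$ & 7 & $-2(r+1)$ & $r+1$\\ \hline
$Spin(2r)$, $r\geq4$ & $2r$ & 7 & $-4(r-1)$ & $2^{5-r}$\\ \hline
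$Spin(2r+1)$, $r\geq3$ & $2r$ & 8 & $-4(r-1),\ -1$ & $2^{4-r}$\\ \hline
$G_2$ & 4 & 8 & $-6,\ -2/3$ & $3/2$\\ \hline
$F_4$ & 8 & 8 & $-12,\ -3$ & $1/3$\\ \hline
$E_6$ & 12 & 7 & $-24$ & $1/8$\\ \hline
$E_7$ & 14 & 7 & $-36$ & $1/144$\\ \hline
$E_8$ & 16 & 7 & $-60$ & $1/17280$\\ \hline
\end{tabular}
\vspace{.1in}
\caption{Invariants of $K_G$.}\label{tab:lattice}
\end{table}

\textsc{Proof:} A coroot $\beta^\vee$ is primitive in $\Lambda$, and $\beta$
is surjective. So the fixed locus of $s_\beta$ in $T$ is the connected torus
$A\otimes\Lambda_\beta$, where $\Lambda_\beta=\ker\beta$. Hence there is one
divisor $E_C$ for each $C$. Let $Z_C$ be its image in $M$ and let $\ell_C$ be
the general fiber of $E_C\to Z_C$. Over a general point of $Z_C$ the terminal
model is the minimal resolution of a transversal double point. So
$E_C\cdot\ell_{C'}$ is $-2$ if $C=C'$ and $0$ otherwise.

\emph{The integral classes.} By Lemma~\ref{lem:terminal} we may work on $Y$.
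The group $H^2(Y,\Z)$ is torsion free, since $Y$ is simply connected. The
character $\varepsilon_C$ defines a double cover of $Y$ branched exactly
along $E_C$. So $\delta_C=\frac12[E_C]$ is integral.

To see that $\mu(\xi)$ is integral, put $\omega=\xi\otimes B$ and choose a
basis $l_1,\dots,l_4$ of $L$. The function
\[
\chi\Bigl(\sum_i l_i\otimes\lambda_i\Bigr)
=(-1)^{\sum_{i<j}\xi(l_i,l_j)B(\lambda_i,\lambda_j)}
\]
on $L\otimes\Lambda$ is $W$-invariant, and it satisfies
$\chi(n+n')=\chi(n)\chi(n')(-1)^{\omega(n,n')}$. Therefore
\[
n\cdot(z,\zeta)=\bigl(z+n,\ \chi(n)e^{\pi i\omega(n,z)}\zeta\bigr),
\qquad w\cdot(z,\zeta)=(wz,\zeta)
\]
is an action of $(L\otimes\Lambda)\rtimes W$ on $V\times\C$. It defines a
$W$-equivariant topological line bundle on $T$ with Chern class $\pm\omega$.
Each reflection acts trivially on the fibers over its fixed locus, since that
locus is connected and contains $0$. So the bundle descends to $M^\circ$, and
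$\mu(\xi)$ is integral on $Y$.

Now let $z\in H^2(Y,\Z)$. Its pullback to the free locus of $T$ extends
uniquely to a class in $H^2(T,\Z)^W$. Every invariant alternating form on
$L\otimes\Lambda$ has the shape $\xi\otimes B$, and $\xi$ is integral because
$B$ takes the value $1$. The class $z-\mu(\xi)$ vanishes rationally on
$Y\setminus E$, so it is a rational combination of the $\delta_C$. Pairing
with the curves $\ell_C$ shows that the coefficients are unique and integral.
This determines $H^2(K_G^\reg,\Z)$.

The classes $\mu(\xi)$ and $[E_C]$ come from $H^2(K_G,\Q)$, because $K_G$ is
$\Q$-factorial. So restriction to $K_G^\reg$ is surjective. For injectivity,
take a resolution that is an isomorphism over $K_G^\reg$. Pullback to it is
injective on $H^2$, since the singularities are rational. A class vanishing
on $K_G^\reg$ pulls back to a combination of exceptional divisors that is
numerically trivial over $K_G$. It is zero by the negativity lemma.

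\emph{The form.} Let $\xi$ be ample and put $e=\frac12\int_A\xi^2$. For any
positive definite lattice $(\Lambda',B')$ of rank $j$, computing a Pfaffian
gives
\[
\int_{A\otimes\Lambda'}(\xi\otimes B')^{2j}=(2j)!\,e^j(\det B')^2 .
\]
This identity holds for arbitrary $\xi$ as well. In particular
$\int\mu(\xi)^{2r}=(2r)!\,e^rd^2/|W|$. Comparing with \eqref{eq:fujiki} gives
the scaling of $\fq$ and the value of $c$.

The preimage of $Z_C$ in $T$ consists of $|C|$ tori, and it covers $Z_C$ with
degree $|W|/2$. Since $\beta=\beta_C$ is surjective, we have
$\det\Lambda_\beta=d\,(\beta,\beta)$. Hence
\[
\int E_C^2\,\mu(\xi)^{2r-2}
=-2\cdot\frac{2|C|}{|W|}\,(2r-2)!\,e^{r-1}d^2(\beta,\beta)^2 .
\]
Also $\int E_C\,\mu(\xi)^{2r-1}=0$, and
$\int E_CE_{C'}\,\mu(\xi)^{2r-2}=0$ for $C\neq C'$.

Apply \eqref{eq:fujiki} to $\mu(\xi)+sz$, with $z$ in the span of the $E_C$.
The coefficient of $s$ shows that $z$ is orthogonal to $\mu(\xi)$. This
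argument works for every $\xi$ with $e\neq0$, and such classes span. The
coefficient of $s^2$ gives
\[
(2r-1)\int z^2\mu(\xi)^{2r-2}=\frac{(2r)!\,d^2}{2|W|}\,e^{r-1}\,\fq(z).
\]
So the $E_C$ are mutually orthogonal, and
$\fq(E_C)=-4|C|(\beta,\beta)^2/r$. \qed

\section{The stringy Hodge numbers of $M_{Spin(N)}(A)$.}\label{sec:stringy}

Let a finite group $H$ act symplectically on a projective manifold $X$. For
$g\in H$, shift the Hodge bigrading on the cohomology of each component of
$X^g$ by $(f,f)$, where $2f$ is its codimension. The \emph{stringy Hodge
polynomial} $h_{st}(X/H)\in\Z[x,y]$ is the sum, over conjugacy classes
$\{g\}$, of the shifted Hodge polynomials of $H^*(X^g)^{C(g)}$
\cite{BD,BDL}. It depends only on the variety $X/H$ \cite{Ba}. Its value at
$(-1,-1)$ is the stringy Euler characteristic. Its value at $(1,-1)$, or
equally at $(-1,1)$, is the stringy signature.

\subsection{Passing to a normal subgroup}
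Suppose that the action extends symplectically to a finite group $H'$, and
that $H$ is the kernel of a surjection $H'\to J$, where $J$ is an elementary
Abelian $2$-group. For a character $u$ of $J$ and $g\in H'$, let $h_u(g)$ be
the shifted Hodge polynomial of the part of $H^*(X^g)$ on which $C_{H'}(g)$
acts by $u$.

\begin{lemma}\label{lem:characters}
With $u$ and $v$ running over the characters of $J$,
\[
h_{st}(X/H)=\frac1{|J|}\sum_{u,v}\ \sum_{\{g\}\subset H'}v(g)\,h_u(g).
\]
\end{lemma}

\textsc{Proof:} For commuting $g$ and $g'$, let $\kappa(g,g')$ be the shifted
bigraded trace of $g'$ on $H^*(X^g)$. Then $h_{st}(X/H)$ is $1/|H|$ times the
sum of $\kappa(g,g')$ over commuting pairs in $H$. The indicator function of
$H\times H$ in $H'\times H'$ is $|J|^{-2}\sum_{u,v}v(g)u(g')$. Therefore
\[
h_{st}(X/H)=\frac1{|J|}\sum_{u,v}\frac1{|H'|}
\sum_{gg'=g'g}v(g)u(g')\kappa(g,g'),
\]
where $g$ and $g'$ now run over $H'$. The sum over $g'$ is $|C_{H'}(g)|$
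times the projection to the $u$-isotypic part. \qed

\subsection{The computation of $h_{st}(M_{S,k})$}
Put $Q=xyq$ and $w_j=(xy)^{j-1}q^j$. The even and odd cohomology of an
Abelian surface give the factors
\begin{align*}
e_j&=(1-w_j)(1-x^2w_j)(1-xyw_j)^4(1-y^2w_j)(1-x^2y^2w_j),\\
o_j&=(1+xw_j)^2(1+yw_j)^2(1+x^2yw_j)^2(1+xy^2w_j)^2 .
\end{align*}
Define
\begin{gather*}
F_0=\prod_{j\geq1}e_j^{-1},\qquad
F_*=\prod_{j\text{ even}}e_j^{-1},\qquad
F_1=F_*\prod_{j\text{ odd}}o_j,\\
a=\prod_{j\geq1}(1-Q^j)^{-1},\qquad b=\prod_{j\geq1}(1+Q^j)^{-1}.
\end{gather*}

\begin{thm}\label{thm:hodge}
For each type $S$ in Table~\ref{tab:types},
\[
\sum_{k\geq0}h_{st}(M_{S,k})\,q^k=Z_{|R_S|},
\]
where $M_{\emptyset,0}$ is $32$ points by convention, and
\begin{align*}
Z_1&=F_0\,a^{16},\\
Z_2&=\tfrac12F_0\,(a^{16}+a^8b^8)+F_*\,a^8,\\
Z_{16}&=\tfrac1{16}F_0\,(a^{16}+15a^8b^8)
        +\tfrac{15}8F_*\,(a^8+7a^4b^4),\\
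Z_{32}&=\tfrac1{32}F_0\,(a^{16}+30a^8b^8+b^{16})
        +\tfrac{15}8F_*\,(a^8+14a^4b^4+b^8)+F_1 .
\end{align*}
In particular, $Z_{16}$ and $Z_{32}$ are the generating series for
$M^0_{Spin(2n+1)}(A)$ and $M^0_{Spin(2n)}(A)$. For the full moduli spaces,
\begin{align*}
16+\sum_{n\geq1}h_{st}(M_{Spin(2n+1)}(A))\,q^n
  &=Z_{16}+15q^3Z_2+(15q^4+q^7)Z_1,\\
32+\sum_{n\geq1}h_{st}(M_{Spin(2n)}(A))\,q^n
  &=Z_{32}+30q^4Z_2+q^8Z_1 .
\end{align*}
\end{thm}

\textsc{Proof:} By Theorem~\ref{thm:components}, for $k\geq1$ we may apply
Lemma~\ref{lem:characters} with $X=\tA^k$, $H'=\Theta\wr S_k$ and
$J=\Theta/\Theta_S$. We get
\begin{equation}\label{eq:sum}
\sum_{k\geq0}h_{st}(M_{S,k})q^k=\frac1{|R_S|}\sum_{u,v\in R_S}Z_{u,v},
\qquad
Z_{u,v}=\sum_{k\geq0}q^k\sum_{\{g\}}v(\nu(g))\,h_u(g).
\end{equation}
The constant terms also agree, since both are $|R_S|$.

A conjugacy class $\{g\}$ in $\Theta\wr S_k$ is determined by the numbers
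$m_{j,\theta}$ of its cycles of length $j$ whose entries have product
$\theta\in\Theta$. For a representative in which cycles of the same kind are
written identically,
\[
(\tA^k)^g=\prod_{j,\theta}(\tA^\theta)^{m_{j,\theta}},\qquad
C(g)=\prod_{j,\theta}C_{j,\theta}\wr S_{m_{j,\theta}} .
\]
The group $C_{j,\theta}$ is generated by the cycle itself and by the diagonal
copy of $\Theta$. The cycle acts trivially on $\tA^\theta$, and $\nu$ sends
it to $\theta$. A diagonal element $\theta'$ acts on $\tA^\theta$ in the
natural way, and $\nu$ sends it to $(\theta')^j$. The groups
$S_{m_{j,\theta}}$ lie in the kernel of $\nu$. Each cycle contributes
$j-1+\frac12\codim\tA^\theta$ to the shift.

By the K\"unneth theorem, $Z_{u,v}$ is therefore the Hilbert series of a free
graded commutative algebra. Its generators of kind $(j,\theta)$ are absent
unless the character $u$ is trivial on $\theta$. In that case they form the
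$u^j$-isotypic part of $H^*(\tA^\theta)$ under $\Theta$, weighted by $q^j$,
by the shift, and by the value of the character $v$ on $\theta$. Non-trivial
translations have no fixed points, so there are two cases.

\emph{The case $\theta=1$.} Translations act trivially on $H^*(\tA)$, and
each $r_p$ acts on $H^i(\tA)$ by $(-1)^i$. The generators are the even
cohomology if $j$ is even or $u=0$. They are the odd cohomology if $j$ is odd
and $u$ is the constant function $1$. Otherwise there are none. The total
contribution is $F_u$, where we set $F_u=F_*$ for non-constant $u$.

\emph{The case $\theta=r_p$.} The group $\Theta$ permutes the sixteen fixed
points transitively, with stabilizer $\langle r_p\rangle$. So each character
trivial on $r_p$ occurs exactly once in $H^*(\tA^\theta)$. If $u(p)=0$, there
is thus one even generator for each $j$, of weight $(-1)^{v(p)}Q^j$. If
$u(p)=1$ there are none.

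Together these give
\[
Z_{u,v}=F_u\cdot a^{\#\{p\,:\,u(p)=0,\ v(p)=0\}}
\cdot b^{\#\{p\,:\,u(p)=0,\ v(p)=1\}} .
\]

It remains to sum over $R_S$. A non-constant affine function takes each value
equally often. For $u=0$ this gives the coefficients of $F_0$. The function
$u=1$ occurs only for $R_S=R$, and it contributes $F_1$.

Now let $u$ be non-constant, so that its zero set has eight points. If
$R_S=R$ there are $30$ such $u$, and the restriction of $v$ to the zero set
runs twice through the $16$ affine functions on it. If $R_S$ consists of the
linear functions there are $15$ such $u$, and the restriction runs twice
through the $8$ linear functions. If $R_S=\{0,u\}$, both restrictions are
zero. This gives the coefficients of $F_*$. The last two formulas follow by
summing over Table~\ref{tab:types}. \qed

\subsection{Modular forms}
Write $Q=e^{2\pi i\tau}$ and $\eta_j=\eta(j\tau)$. Note that $Q=q$ for the
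Euler characteristic and $Q=-q$ for the signature.

\begin{thm}\label{thm:modular}
At $(x,y)=(-1,-1)$, which gives the stringy Euler characteristics,
\begin{align*}
Z_1/Q&=\eta_1^{-24},\\
2Z_2/Q&=\eta_1^{-24}+3\eta_1^{-8}\eta_2^{-8},\\
16Z_{16}/Q&=\eta_1^{-24}+45\eta_1^{-8}\eta_2^{-8}+210\eta_2^{-12},\\
32Z_{32}/Q&=\eta_1^{-24}+90\eta_1^{-8}\eta_2^{-8}+840\eta_2^{-12}
            +93\eta_1^{8}\eta_2^{-16}.
\end{align*}
At $(x,y)=(1,-1)$, which gives the stringy signatures,
\begin{align*}
Z_1/Q&=\eta_1^{-16}\eta_2^{-4},\\
2Z_2/Q&=\eta_1^{-16}\eta_2^{-4}+\eta_2^{-12}+2\eta_1^{-8}\eta_4^{-4},\\
16Z_{16}/Q&=\eta_1^{-16}\eta_2^{-4}+15\eta_2^{-12}
            +30\eta_4^{-4}(\eta_1^{-8}+7\eta_2^{-4}),\\
32Z_{32}/Q&=\eta_1^{-16}\eta_2^{-4}+30\eta_2^{-12}+\eta_1^{16}\eta_2^{-20}
            +32\eta_2^{4}\eta_4^{-8}\\
          &\qquad+60\eta_4^{-4}(\eta_1^{-8}+14\eta_2^{-4}
            +\eta_1^{8}\eta_2^{-8}).
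\end{align*}
Every monomial is a weakly holomorphic modular form, for $\Gamma_0(4)$ in the
first list and for $\Gamma_0(8)$ in the second. More generally, at
$(x,y)=(-\zeta,-1)$ each series $Z_i/\bigl((\zeta-2+\zeta^{-1})Q\bigr)$ is a
finite linear combination of quotients of eta functions and Jacobi theta
functions.
\end{thm}

Together with Theorem~\ref{thm:hodge}, this gives the closed expressions
conjectured in \cite[\S4.6]{BDL}, both for the identity components and for
the full moduli spaces. Several weights occur in each spin series. For the
full moduli spaces the coefficients are polynomials in $q$, because the other
components have smaller dimension.
\medskip

\textsc{Proof:} At $(x,y)=(-\zeta,-1)$ we have $w_j=Q^j/\zeta$, and
\[
e_j=o_j=(1-Q^j)^4(1-\zeta Q^j)^2(1-\zeta^{-1}Q^j)^2 .
\]
Put $\Delta=\zeta-2+\zeta^{-1}$ and
$\phi(\tau)=\eta(\tau)^2\vartheta(\tau,\zeta)^2$, where
\[
\vartheta(\tau,\zeta)=Q^{1/8}(\zeta^{1/2}-\zeta^{-1/2})
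\prod_{j\geq1}(1-Q^j)(1-\zeta Q^j)(1-\zeta^{-1}Q^j).
\]
Then $\phi(\tau)=\Delta\,Q^{1/3}\prod_je_j$. It follows that
\begin{gather*}
F_0=\frac{\Delta\,Q^{1/3}}{\phi(\tau)},\qquad
F_*=\frac{\Delta\,Q^{2/3}}{\phi(2\tau)},\qquad
F_1=\frac{\Delta\,Q\,\phi(\tau)}{\phi(2\tau)^2},\\
a=\frac{Q^{1/24}}{\eta_1},\qquad b=\frac{Q^{1/24}\eta_1}{\eta_2}.
\end{gather*}
In Theorem~\ref{thm:hodge}, the series $F_0$, $F_*$ and $F_1$ are multiplied
by forms in $a,b$ of degree $16$, $8$ and $0$. So every term carries exactly
the factor $\Delta Q$. This proves the last assertion.

The function $\phi(\tau)/\Delta$ equals $\eta_1^8$ at $\zeta=1$ and
$\eta_2^4$ at $\zeta=-1$. Substituting these values gives the two lists.

Finally, consider an eta quotient $\prod_{j\mid n}\eta_j^{r_j}$ with all
$r_j$ divisible by $4$. By \cite[Theorem~1.64]{On}, it is modular for
$\Gamma_0(n)$, of weight $\frac12\sum r_j$, provided that $\sum jr_j$ and
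$\sum(n/j)r_j$ are divisible by $24$. These conditions hold with $n=4$ for
the monomials of the first list, and with $n=8$ for those of the second. \qed

\appendix
\section{Low rank checks}

The following comparisons are not needed for the proofs.

\subsection{The exceptional isomorphisms.}
The Euler characteristic series of Theorem~\ref{thm:modular} begin
\begin{align*}
Z_{16}&=16+24q+324q^2+920q^3+5940q^4+\cdots,\\
Z_{32}&=32+576q^2+448q^3+7488q^4+\cdots,
\end{align*}
and the signature series begin
\[
Z_{16}=16-16q+156q^2+\cdots,\qquad Z_{32}=32+256q^2-256q^3+\cdots .
\]
For $N=3,4,5,6$ the group $Spin(N)$ is $SU(2)$, $SU(2)^2$, $Sp(2)$ and
$SU(4)$. The moduli spaces are resolved by a $K3$ surface $X$, by $X\times X$,
by $\Hilb^2(X)$, and by a generalized Kummer sixfold. The Euler
characteristics of these manifolds are $24$, $576$, $324$, $448$, and their
signatures are $-16$, $256$, $156$, $-256$ \cite{Go1}. All eight numbers
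agree with the series.

\subsection{The lattice for $G_2$.}
Multiply $\fq$ by $3/4$, and take the sublattice spanned by
$2\mu(H^2(A,\Z))$ and $\delta_{\rm long}\pm\delta_{\rm short}$.
Table~\ref{tab:lattice} gives the form
$U(3)^3\oplus\left(\begin{smallmatrix}-5&-4\\-4&-5\end{smallmatrix}\right)$,
where $U$ is the hyperbolic plane, and the relation $\int z^4=8\fq(z)^2$.
These are the lattice $H^2(K_{G_2},\Z)$ and the constant found in \cite{KM}.

\end{document}
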